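\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\supp}{\operatorname{supp}}

\title{The Exact Exponent of the Price of Anarchy in Bounded-Distance Network Creation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
In the game \textsc{MaxBD} of Bil\`o, Gual\`a and Proietti, each of $n$ players buys as few links as possible, subject to having all the other players within distance $R$. We determine its \emph{Price of Anarchy} (PoA) up to a polylogarithmic factor, over the whole range $2\le R\le n$. With $k=\lfloor\log_2R\rfloor+1$, the PoA is at least $n^{1/k}/k^{O(1)}$ and at most $(n\ln^{k-1}n)^{1/k}+2$. Thus its exponent is exactly $1/k$ for every fixed $R$, and changes only when $R$ reaches a power of two. For the two smallest bounds we obtain the exact order of growth: $\Theta(\sqrt{n\log n})$ for $R=2$, and $\Theta(\sqrt n)$ for $R=3$.
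\end{abstract}

\section{Introduction}
When the links of a network are paid for by selfish nodes, a link may be indispensable to its owner although a planner would never have built it. Network creation games (NCGs), introduced by Fabrikant \emph{et al.} \cite{FLM03}, measure the resulting waste. We study the \emph{bounded-distance} game \textsc{MaxBD} of Bil\`o, Gual\`a and Proietti \cite{BGP}, where a player only wants its eccentricity to be at most $R$, and pays for the links it buys. For $R\ge2$ a star is optimal, so the PoA tells how dense an equilibrium can be.

\paragraph{Previous bounds.}
The main theorem of \cite{BGP} bounds the PoA by $O(n^{1/(\lfloor\log_3R\rfloor+1)})$ for $R\ge3$, and by $O(\sqrt{n\log n})$ for $R=2$. The same paper gives a lower bound of $\Omega(\sqrt n)$ for $R=2$. For larger $R$ its lower bounds are constants: asymptotically $2$ in general, and $3$ for $R=3,4$. Closing these gaps was left open, and we know of no later published improvement.

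\paragraph{Related models.}
Lavrov, Loh and Messegu\'e \cite{LLM} used a generalized Tower of Hanoi to build graphs on $q^k$ nodes in which, for large $q$, almost all distances equal $2^k-1$. Schlegel \cite{Sch26} turned these graphs into sparse equilibria of large diameter for the max-distance NCG with priced edges. For the sum NCG, Alimi \emph{et al.} \cite{ABGL} proved that the PoA is not constant, through networks in which every link has many private targets. We use both ideas, Hanoi-type words and private targets. Our task is different, since we need \emph{dense} equilibria of a prescribed diameter on nearly as few nodes as possible.

\paragraph{Our results.}
Throughout the paper $k=\lfloor\log_2R\rfloor+1$. We show that the PoA of \textsc{MaxBD} is
\begin{enumerate}
\item[(i)] at most $(n\ln^{k-1}n)^{1/k}+2$, for all $R\ge2$ (Theorem \ref{th:ub});
\item[(ii)] at least $n^{1/k}/k^{O(1)}$, for all $R\ge3$ and all $n$ (Theorem \ref{th:lb});
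\item[(iii)] $\Omega(\sqrt{n\log n})$ for $R=2$ (Theorem \ref{th:two}).
\end{enumerate}
The constant in (ii) is absolute, so $R$ may grow with $n$. Table \ref{tab} summarizes the outcome. The upper bounds for $R=2,3$ were already proved in \cite{BGP}.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|c|}
\hline
$R$ & $2$ & $3$ & fixed, $\ge4$ & any value in $[2,n]$\\
\hline
lower & $\Omega(\sqrt{n\log n})$ & $\Omega(\sqrt n)$ & $\Omega(n^{1/k})$ & $n^{1/k}/\log^{O(1)}n$\\
\hline
upper & $O(\sqrt{n\log n})$ & $O(\sqrt n)$ & $O(n^{1/k}\log^{1-1/k}n)$ & $O(n^{1/k}\log n)$\\
\hline
\end{tabular}
\smallskip
\caption{The PoA of \textsc{MaxBD}, where $k=\lfloor\log_2R\rfloor+1$.}
\label{tab}
\end{table}

Section \ref{sct:def} fixes the notation, and Section \ref{sct:pre} collects three tools. The bounds are proved in Section \ref{sct:poa}, and Section \ref{sct:end} says what remains open.

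\section{Problem Definition}\label{sct:def}
\paragraph{Graph terminology.}
We write $d(u,v)$ for the distance in the graph at hand, and $B(v)=\{u\mid d(u,v)\le R-1\}$. We let $\gamma$ be the least size of a set of nodes meeting all the balls $B(v)$. Moreover, $[q]=\{1,\dots,q\}$, $a_+=\max\{a,0\}$, $e_w$ is the indicator function of $w$, and $\supp f$ is the support of $f$. Inequalities between functions are meant pointwise.

\paragraph{Problem statement.}
Each player $u$ of a set $V$ of size $n\ge2$ selects $S_u\subseteq V\setminus\{u\}$, and \emph{buys} an edge to each node of $S_u$. These edges form an undirected graph $G(S)$. Player $u$ is \emph{within the bound} if its eccentricity is at most $R$. In this case its cost is $|S_u|$, and otherwise it is $+\infty$. The social cost $\mathit{SC}(S)$ is the sum of the costs. The profile $S$ is a \emph{Nash equilibrium} (NE) if no player can lower its cost on its own. We assume $R\ge2$, so the optimum is $n-1$, and the PoA is the maximum of $\mathit{SC}(S)/(n-1)$ over all NE.

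\section{Preliminary results}\label{sct:pre}
The first lemma is from \cite{BGP}. We recall its short proof.

\begin{lemma}[\cite{BGP}]\label{lm:gamma}
Every NE satisfies $\mathit{SC}(S)\le(\gamma+1)(n-1)$.
\end{lemma}
\begin{proof}
The graph $G(S)$ has a spanning forest of height at most $R-1$ with $\gamma$ roots. A player stays within the bound if it keeps only its forest edges and buys edges to the roots. Sum the costs of these deviations. \qed
\end{proof}

For $R\ge3$ we certify equilibria by counting, in the spirit of \cite{ABGL,BGP}.

\begin{lemma}\label{lm:cert}
Let $u$ be a node of $G(S)$ and let $A\subseteq V\setminus\{u\}$. Assume that $|B(z)\cap A|\le C$ for every node $z$, and that $B(z)\cap A=\emptyset$ whenever $z$ buys an edge to $u$. Then every strategy keeping $u$ within the bound has at least $|A|/C$ edges.
\end{lemma}
\begin{proof}
Let $u$ play such a strategy $S'_u$. After its first edge $(u,z)$, a shortest path from $u$ to $a\in A$ lies in $G(S)$. So $a\in B(z)$, and this forces $z\in S'_u$. \qed
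\end{proof}

Finally, we adapt the moves of the Sierpi\'nski (switching Tower of Hanoi) graphs \cite{KM97} to an arbitrary $R$. For $i\in[k]$ put $d_i=\lfloor R/2^{i-1}\rfloor-\lfloor R/2^i\rfloor$. Then $\sum_id_i=R$, $d_k=1$, and $d_i-\sum_{j>i}d_j\in\{0,1\}$. For a word $x$ of length $k$ and a letter $a$, let $h_x(a)=\sum_{i:x_i=a}d_i$.

\begin{lemma}\label{lm:word}
If $h_x(b)<R$, then there is a word $x'$ with $h_{x'}=h_x+e_b-e_a$ for some letter $a\ne b$.
\end{lemma}
\begin{proof}
Write $x=p\,a\,b^{k-i}$ with $a\ne b$. If $d_i-\sum_{j>i}d_j=1$, take $x'=p\,b\,a^{k-i}$. Otherwise $i<k$, and we take $x'=p\,b\,a^{k-i-1}b$. \qed
\end{proof}

\section{PoA for \textsc{MaxBD}}\label{sct:poa}
\subsection{Upper bound}

\begin{theorem}\label{th:ub}
For every $R\ge2$, the PoA of \textsc{MaxBD} is at most $(n\ln^{k-1}n)^{1/k}+2$.
\end{theorem}
\begin{proof}
Consider an equilibrium graph. Its diameter is at most $R$.
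\begin{claim}
Any $k$ balls $B(w_1),\dots,B(w_k)$ have a common node.
\end{claim}
\begin{proof}
Start anywhere and, for $i=1,\dots,k$, walk $2^{k-i}$ steps along a shortest path to $w_i$, stopping early if $w_i$ is reached. Since $2^{k-1}\le R$, phase $i$ ends within distance $R-2^{k-i}$ of $w_i$. The later phases take at most $2^{k-i}-1$ steps. \qed
\end{proof}

We may assume $t=\gamma-1\ge1$. Put $p=(\ln n)/t$. For every nonempty $U\subseteq V$, some ball contains at most $p|U|$ nodes of $U$. Indeed, otherwise $t$ random nodes of $U$ would miss a given ball with probability less than $e^{-pt}=1/n$, and some $t$ nodes would meet all the balls. Applying this $k-1$ times, starting from $U=V$, we find $k-1$ balls whose intersection has at most $np^{k-1}$ nodes. By the claim this intersection meets every ball, so $t\le np^{k-1}$. Hence $t^k\le n\ln^{k-1}n$, and Lemma \ref{lm:gamma} concludes the proof. \qed
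\end{proof}

\subsection{Lower bound for $R\ge3$}

\begin{theorem}\label{th:lb}
There is an absolute constant $a$ such that, for all $R\ge3$ and all $n$, the PoA of \textsc{MaxBD} is at least $n^{1/k}/k^{a}$.
\end{theorem}

We build a NE on at most $(k^{O(1)}q)^k$ nodes, at least half of which buy $4q$ edges. There are $O(k)$ \emph{systems} of $4qC$ targets, and a node is within distance $R-1$ of at most $C$ targets of each system. Every buyer has a system in which its incoming edges give no help, so Lemma \ref{lm:cert} applies. The buyers are grouped in dense \emph{clouds}. One step inside a cloud selects a destination, and a few further edges per node lead towards it. Words of length $k$ record which destinations are close, and this bounds the number of nodes.

\paragraph{Parts.}
Let $\Pi=\{0,1\}\times\mathbb F_8\times\mathbb F_8$. Its elements are \emph{parts}, and their first two coordinates are the \emph{side} and the \emph{slope}. A \emph{class} consists of the parts with a given side and slope. Join $(0,i,y)$ to $(1,i',y')$ if $y+y'=ii'$. Then a part has exactly one neighbor in each class of the other side, and two parts have at most one common neighbor. Split $\mathbb F_8$ into two halves. Direct an edge from side $0$ to side $1$ if its two slopes lie in the same half, and backwards otherwise. Every part has four out-neighbors. Fix a part $\pi_0$.

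\paragraph{Targets.}
Put $\kappa=k+1$ and $C=5\kappa+5$. A \emph{family} is a triple consisting of a \emph{type} (a set of two slopes), a residue modulo $7$, and a number in $[3\kappa+12]$. One family is declared \emph{dummy}. A family with residue $r$ \emph{beats} one with residue $r'$ if $r-r'\in\{1,2,4\}$. No two families beat each other, and any two are beaten by all the families of a suitable residue.

A \emph{system} is a pair (family, part). Let $L=O(k)$ be the number of systems. A \emph{zone} is an element of $[q]$, and a \emph{cell} is a pair $(v,j)\in[q]\times[4]$. The set $W$ of \emph{targets} consists of all the triples (system, cell, element of $[C]$). We identify a family, system, zone or cell with the set of its targets. Two targets are \emph{partners} if they lie in different families and in cells of the form $(v,j)$ and $(v,5-j)$.

Put $D=12kC^2L^5$ and $\Delta=3(D^3+D)$, and assume $q\ge q_0=(4C+1)(\Delta+1)$. All of $D,\Delta,q_0$ are $k^{O(1)}$. The zones in $[\Delta]$ are \emph{slot zones}, and those in $[\Delta+2]$ are \emph{free}. For $x\in[q]^k$, let $W_x$ be the union of the free zones and the zones occurring in $x$. For a target $w$ in zone $v$, let $H_x(w)=R$ if $v$ is free, and $H_x(w)=(h_x(v)-1)_+$ otherwise.

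\paragraph{States.}
A \emph{cap with values $(t,s)$}, for integers $t\ge s\ge0$, is a function on $W$ equal to $t$ at one target, its \emph{peak}, and to $s$ elsewhere. The minimum of two caps is a cap. A \emph{state} is a triple $(c,x,\xi)$, where $x\in[q]^k$, $\xi\in(W\cup\{\bot\})^k$, and $c$ is a cap with values $(t,s)$ such that $t\le R-2$ and
\begin{equation}\label{eq:state}
\begin{array}{l}
\text{either } t+s\le R-2,\\
\text{or } t+s=R-1 \text{ and the targets in $\xi$ lie in one pair of partners.}
\end{array}
\end{equation}
Its \emph{core} is the function $\varphi=\min\{c,H_x,h_\xi\}$ on $W$. The state is \emph{reduced} if the targets in $\xi$ are exactly those of $\supp\varphi$, and $t,s$ are the two largest entries of $\varphi$. Any state can be reduced without changing $x$ or $\varphi$: replace the other targets of $\xi$ by $\bot$, and lower the cap.

\begin{lemma}\label{lm:move}
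Let $(c,x,\xi)$ be a state with core $\varphi$, let $w\in W_x$, and put $\mu=\max_{w'\ne w}\varphi(w')$ and $N=\supp\varphi\cup\{w\}$. Let $\eta\in\{-1,0,1\}$, where $\eta=1$ requires $\varphi(w)<R-2$, and $\eta=-1$ requires $\varphi(w)\ge\max\{\mu,1\}$. Then there is a reduced state $(c',x',\xi')$ whose core $\varphi'$ satisfies $|\varphi'-\varphi|\le1$, $\supp\varphi'\subseteq N\subseteq W_{x'}$, and
\[
\varphi'(w)=\varphi(w)+\eta,\qquad \varphi'(w')\le(\mu-1)_+\quad\text{for } w'\ne w .
\]
\end{lemma}
\begin{proof}
We may assume that the state is reduced, and we reduce again at the end. For $\eta=-1$, take the minimum of $c$ and the cap with peak $w$ and values $(\varphi(w)-1,(\mu-1)_+)$. For $\eta=0$, take the minimum of $c$ and the cap $c^*$ with peak $w$ and values $(R,(\mu-1)_+)$.

Let $\eta=1$. Use Lemma \ref{lm:word} to increase the weight of $w$ in $\xi$ and the weight of its zone in $x$, leaving a word unchanged if that weight is already $R$. Change the cap, whose values are $(t,s)$, by the first applicable rule.
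\begin{itemize}
\item If $t+s=R-1$ and $\varphi(w)=0$, note that $s\ge1$. Use $(t-1,s)$ with the same peak if $t>s$, and $(s,s-1)$ with peak $w$ if $t=s$.
\item If $c(w)>\varphi(w)$, keep $c$.
\item Otherwise $c(w)=\varphi(w)<R-2$. If $c(w)=t$, use $(t+1,(s-1)_+)$ with peak $w$. If $c(w)=s=t-1$, move the peak to $w$. If $c(w)=s\le t-2$, use $(t-1,s+1)$ with the same peak.
\end{itemize}
We obtain a state. Each of the three functions defining the core has changed by at most $1$, and now exceeds $\varphi(w)$ at $w$. Finally, take the minimum of the new cap and $c^*$, and note that $c^*\ge\varphi-1$.

The targets in $\xi'$ belong to $N$. A non-free zone meeting $\supp\varphi$ has weight at least $2$ in $x$, so it still occurs in $x'$. Hence $N\subseteq W_{x'}$. \qed
\end{proof}

\paragraph{Labels and clouds.}
A \emph{label} consists of
\begin{itemize}
\item a reduced state $(c,x,\xi)$, with core $\varphi$;
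\item a set $N$ with $\supp\varphi\subseteq N\subseteq W_x$ and $|N|\le\kappa$;
\item a cell $\delta\subseteq W_x$, and two (possibly equal) systems $\sigma,\sigma'$ disjoint from $N$;
\item a non-dummy family $\lambda$ that is disjoint from $N\cup\sigma\cup\sigma'$ and beats the family of each target $b$ with $\varphi(b)=R-2$.
\end{itemize}
By (\ref{eq:state}) there are at most two such targets $b$. If there are two, then $R=3$ and they are partners.

Write $x=(p,x_k)$. Every zone meeting $\supp\varphi$ is free or occurs in $p$. The label is \emph{generic} if $x_k$ is neither free nor in $p$. Two generic labels are \emph{equivalent} if one arises from the other by renaming the zone $x_k$ in $x$, $N$ and $\delta$. A non-generic label is equivalent only to itself.

For each equivalence class we create a \emph{cloud}, which inherits the common data $c,p,\xi,\varphi,\lambda$ of its labels. Its \emph{open} zones are the slot zones, together with the zone where $\varphi$ attains the value $R-2$, if there is one. The other zones are \emph{closed}. The nodes of the cloud are the pairs $(\pi,v)$ with $\pi\in\Pi$ and $v$ closed. Node $(\pi,v)$ buys an edge to every $(\pi',v')$ such that $\pi'$ is an out-neighbor of $\pi$.

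A generic label is placed on the node $(\pi_0,x_k)$ of its cloud. A non-generic one is placed on $(\pi_0,v)$, for one closed $v\in\{\Delta+1,\Delta+2\}$. A node $u$ carrying a label is a \emph{head}, and takes its state and its set $N_u$ from the label. Any other node $u=(\pi,v)$ is \emph{plain}. It has state $((c-1)_+,(p,v),\xi)$ and $N_u=\supp\varphi$. In both cases $\varphi_u$ denotes the core of the state of $u$, and $\sigma_u=(\lambda,\pi)$ is the \emph{own system} of $u$.

\paragraph{Covered targets.}
Fix a cloud with family $\lambda$, and a system $\tau$. For each closed zone $v$, let $\tau_v$ consist of the $4C$ targets of $\tau$ in $v$, and of at most one \emph{extra} target of $\tau$ from an open zone. Since $q\ge q_0$, we can use each target of $\tau$ in an open zone exactly once. We distribute $\tau_v$ among the nodes $(\pi,v)$ as follows. Giving a target to a class means giving it to $(\pi,v)$ for every $\pi$ in the class.
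\begin{itemize}
\item Suppose that $\tau$ is not in family $\lambda$. On each side, split $\tau_v$ evenly among five classes whose slope is neither the slope of $\pi_0$ nor in the type of the family of $\tau$.
\item Suppose that $\tau=(\lambda,\pi)$. On the side of $\pi$, split $\tau_v$ evenly among five classes not containing $\pi$. On the other side, give the four sets $\tau\cap(v,j)$ to the four classes containing an out-neighbor of $\pi$, one set each. Give the extra target to every $(\pi',v)$ such that $\pi'$ is in one of the remaining four classes and is not adjacent to $\pi$.
\end{itemize}
The set $\cov(u)$ of targets \emph{covered} by $u$ consists of $N_u$, of the targets given to $u$ and, if $u$ is a head, of the set $\delta\cap(\sigma\cup\sigma')$ specified by its label. If $u$ has state $(c,x,\xi)$, then $\supp\varphi_u\subseteq\cov(u)\subseteq W_x$.

\begin{lemma}\label{lm:cloud}
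Every cloud node $u=(\pi,v)$ has the following properties.
\begin{enumerate}
\item[(a)] It covers at most $C$ targets of each system, and none of $\sigma_u$.
\item[(b)] The nodes of its cloud that buy an edge to $u$ cover no target of $\sigma_u$.
\item[(c)] Its neighbors in the cloud cover all the targets, except possibly those of $\sigma_u$ in open zones.
\item[(d)] At most $\kappa+3$ families whose type contains the slope of $\pi$ meet $\cov(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An even split gives at most $\lceil(4C+1)/5\rceil=C-\kappa$ targets to a node, which leaves room for $N_u$. In family $\lambda$ a node covers only what it is given. Outside $\lambda$ a head is given nothing, and $N$ is disjoint from $\sigma\cup\sigma'$. Neither $\pi$ nor its in-neighbors are given targets of $(\lambda,\pi)$. This proves (a) and (b).

Since $\pi$ has a neighbor in every class of the other side, (c) needs checking only for the extra targets of a system $(\lambda,\pi')$, with $\pi'\ne\pi$ on the side of $\pi$. Now $\pi$ has four neighbors in the four classes concerned, and at most one of them is adjacent to $\pi'$.

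In (d), the only possible families are $\lambda$, those meeting $N_u$ and, for a head, those of $\sigma$ and $\sigma'$. \qed
\end{proof}

\paragraph{Requests.}
A \emph{request} is a label with its cell $\delta$ omitted. Any cell of a slot zone completes it to a label. A cloud node $u$ \emph{can link} to a label or request with data $\varphi,N,\sigma,\sigma',\lambda$ if
\begin{equation}\label{eq:link}
\begin{gathered}
|\varphi-\varphi_u|\le1,\qquad \supp\varphi_u\subseteq N,\qquad \supp\varphi\subseteq\cov(u),\\
\sigma_u\in\{\sigma,\sigma'\},\qquad \lambda\cap\cov(u)=\emptyset .
\end{gathered}
\end{equation}
The conditions on $\lambda$ can always be met.

\begin{lemma}\label{lm:family}
Given two cloud nodes $u,u'$, two forbidden families, and all the entries of a label or request except $\lambda$, there is a valid non-forbidden choice of $\lambda$ that is disjoint from $\cov(u)\cup\cov(u')$.
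\end{lemma}
\begin{proof}
Fix a type containing the slopes of $u$ and $u'$, and a residue beating the at most two families to be beaten. Of the $3\kappa+12$ families with this type and residue, at most $2(\kappa+3)$ meet $\cov(u)\cup\cov(u')$, at most $\kappa+2$ meet $N\cup\sigma\cup\sigma'$, and at most $3$ are dummy or forbidden. \qed
\end{proof}

We use two kinds of requests. For each $w\in\cov(u)$ and each admissible $\eta$, fix a state and a set $N$ as in Lemma \ref{lm:move}, and put $\sigma=\sigma'=\sigma_u$. Note that $N\subseteq\cov(u)$ is disjoint from $\sigma_u$. Each valid $\lambda$ disjoint from $\cov(u)$ gives a \emph{move request} of $u$, to which $u$ can link. There are at most $3CL^2\le D$ of them.

A \emph{meeting request} is given by a target $b$, possibly a partner $b'$ of $b$, an integer $0\le m\le R-3$, and valid $\sigma,\sigma',\lambda$. Its set $N$ is $\{b\}$ or $\{b,b'\}$, and its core is $me_b$. Precisely, its cap has peak $b$ and values $(m,0)$, the word $x$ repeats the zone of $b$, and $\xi$ is $b^k$, or $\bot^k$ if $m=0$. We also allow $b$ and $b'$ to be both absent, with $N=\emptyset$, $m=0$ and $x=1^k$.

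Two nodes must be able to agree on a cell for the same meeting request, using only $k^{O(1)}$ cells. A \emph{name} is an index $i\in[k]$ together with the data $(b,b',m,\sigma,\sigma',\lambda)$ of a meeting request, in which the zone of $b$ and $b'$ is replaced by a symbol $*$ if it is not free. A node $u$ \emph{reads} $*$ as the $i$-th letter of its word $x$ if $\varphi_u=0$, and otherwise as the zone containing $\supp\varphi_u$. The reading of $*$ is undefined unless this gives a single non-free zone. A name is \emph{usable} by $u$ if $u$ reads it as a request to which it can link, and $b$ is absent or lies in $\cov(u)$. At most $k(1+CL)^2\cdot3L^3\le D$ names are usable by $u$.

The total number $Z$ of names is at most $R\,k^{O(1)}$, and our choice of $D$ amply ensures $\ln Z<D$. Hence there are $4D^3$ linear orders on the names such that
\begin{equation}\label{eq:orders}
\text{in any set of at most $2D$ names, each name comes first in some order.}
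\end{equation}
Indeed, random orders fail with probability at most $Z^{2D}e^{-4D^3/(2D)}<1$. (Such families of orders are classical, see \cite{Spe}.)

Split the slot zones into three \emph{banks} of $D^3+D$ zones. In each bank, associate one cell with each of these orders, in the same way for all the nodes. Node $u$ \emph{assigns} to such a cell its reading of the first name it can use, if there is one. Among the remaining cells of each bank, $u$ assigns a separate cell to each of its move requests.

\paragraph{The remaining edges.}
For each target $b$ we add a \emph{top node} $\hat b$, which buys nothing. We set $\varphi_{\hat b}=(R-1)e_b$, and we let $\cov(\hat b)$ consist of $b$ and its partners. To adjust the number of players, we allow any top nodes of the dummy family to be omitted.

For each cell $\delta$ in an open zone of its cloud, a cloud node $u$ buys one more edge, by the first applicable rule.
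\begin{enumerate}
\item[(E1)] If $\varphi_u(b)=R-2$, the node $\hat b$ exists, and $\delta$ is the cell of the partners of $b$, the edge goes to $\hat b$.
\item[(E2)] If $u$ has assigned a request to $\delta$, the edge goes to the head with this request and cell $\delta$.
\item[(E3)] Otherwise it goes to the head with the reduced state of $u$, $N=\supp\varphi_u$, cell $\delta$, $\sigma=\sigma'=\sigma_u$, and a family given by Lemma \ref{lm:family}.
\end{enumerate}
The label in (E3) is valid because open zones are free or occur in $p$. In (E2) and (E3), $u$ can link to the label of the head. In all three cases the new neighbor covers $\delta\cap\sigma_u$; in (E1) this holds because $b\in N_u$ is outside the family of $\sigma_u$.

If $\varphi_u(b)=R-2$, then $u$ is a head and the zone of $b$ is open. Two such targets $b$ lie in different cells of one zone. So $u$ is adjacent to $\hat b$ whenever $\varphi_u(b)=R-2$ and $\hat b$ exists, and (E1) affects at most one bank of $u$. In particular, every move request of $u$ is realized by an edge. We call following this edge a \emph{move} $(w,\eta)$.

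This completes the profile $S$. Its edges bring two suitable nodes together.

\begin{lemma}\label{lm:meet}
Two cloud nodes $y,y'$ have a common neighbor in each of these cases:
\begin{enumerate}
\item[(a)] $\varphi_y=\varphi_{y'}=0$;
\item[(b)] $\varphi_{y'}$ is $(m+1)e_b$ or $(m+1)e_b+e_{b'}$, with $m\ge0$ and $b'$ a partner of $b$, while $\varphi_y=(m-1)_+e_b$, $b\in\cov(y)$, and $\sigma_y\cap\supp\varphi_{y'}=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the meeting request with $N=\supp\varphi_{y'}$, core $me_b$ (zero in case (a)), systems $\sigma_y,\sigma_{y'}$, and a family given by Lemma \ref{lm:family}. Both nodes can link to it. If the zone of $b$ is not free, it occurs in the word $x$ of $y$, say in position $i$. Otherwise, and in case (a), take any $i$. The resulting name is usable by both nodes, and both read it as this request. By (\ref{eq:orders}), in some order it precedes all the other names usable by $y$ or $y'$. In a bank where (E1) affects neither node, the cell of this order leads both nodes to the same head. \qed
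\end{proof}

\begin{lemma}\label{lm:diam}
The diameter of $G(S)$ is at most $R$.
\end{lemma}
\begin{proof}
First, every node has a neighbor covering any given target $w$. For cloud nodes this follows from Lemma \ref{lm:cloud}(c) and (E1)--(E3). A top node $\hat b$ is adjacent to a head with core $(R-2)e_b$ and $N=\{b,w\}$: take $\xi=b^k$ and $x=v^{k-1}v'$, where $v,v'$ are the zones of $b,w$.

To reach $\hat w$ from any node, step to such a neighbor $z$. If $z$ is a cloud node, at most $R-2$ moves $(w,1)$ lead to a neighbor of $\hat w$. If $z=\hat b$ with $b\ne w$, then $b$ and $w$ are partners, in a zone $v$. So $z$ is adjacent to a head with core $(R-2)e_b+e_w$, given by $x=v^k$, $\xi=b^{k-1}w$ and the cap with peak $b$ and values $(R-2,1)$. From there $R-3$ moves suffice. In both cases the path has length at most $R$.

It remains to join two cloud nodes $u,u'$. Let $\alpha=\max\varphi_u$ and $\beta=\max\varphi_{u'}$, with $\alpha\le\beta$. A move $(w,-1)$ at a maximizer $w$ lowers the maximum of the core by one. Hence, if $\alpha+\beta\le R-2$, Lemma \ref{lm:meet}(a) gives $d(u,u')\le\alpha+\beta+2\le R$.

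Otherwise put $\ell=R-2-\beta$ and $m=\beta-\ell-1$, so that $0\le m\le\beta-1$. Let $b$ maximize $\varphi_{u'}$, and let $y'$ be reached from $u'$ by $\ell$ moves $(b,-1)$. By (\ref{eq:state}), either the other entries of $\varphi_{u'}$ are at most $\ell$, or the only other nonzero entry is $\ell+1$, at a partner of $b$. So $\varphi_{y'}$ is as in Lemma \ref{lm:meet}(b). Since $\beta+2+\ell=R$, it suffices to reach a matching node $y$ from $u$ in $\beta$ steps.

Let $R\ge4$. Then $2\beta\ge R-1$ gives $\beta\ge2$, and so $j=(m-1)_+\le\beta-2$. In all the following moves we use Lemma \ref{lm:family} to choose a head whose family is disjoint from $\supp\varphi_{y'}$.
\begin{itemize}
\item Make $\beta-j-1\ge1$ moves from $u$, each lowering the maximum of the core (once the core is zero, use $\eta=0$). We arrive at a head $z$ with $b\notin\sigma_z$.
\item Step to a cloud neighbor of $z$ covering $b$. It is plain, as its part is not $\pi_0$. The state of $z$ is reduced, so the new core is at most $(\max\varphi_z-1)_+\le j$ everywhere.
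\item Make $j$ moves at $b$, with $\eta=1$ while the core at $b$ is less than $j$, and with $\eta=0$ afterwards.
\end{itemize}
The final node $y$ has core $je_b$ and covers $b$, and $\sigma_y$ is disjoint from $\supp\varphi_{y'}$.

Let $R=3$. Then $\alpha=\beta=1$ and $\ell=m=0$, so $u$ and $u'=y'$ are heads. If the family of each of them met the support of the core of the other, the two families would beat each other. So, exchanging $u$ and $u'$ at the outset if necessary, the family of $u$ is disjoint from $\supp\varphi_{u'}$. A cloud neighbor of $u$ covering $b$ is plain, has core zero, and serves as $y$. \qed
\end{proof}

\begin{lemma}\label{lm:ne}
The profile $S$ is a NE, in which every cloud node buys $4q$ edges.
\end{lemma}
\begin{proof}
Along every edge $(u,z)$ we have $|\varphi_u-\varphi_z|\le1$, $\supp\varphi_u\subseteq\cov(z)$ and $\supp\varphi_z\subseteq\cov(u)$. For (E2) and (E3) this is (\ref{eq:link}), and for (E1) it follows from (\ref{eq:state}). Inside a cloud, the caps differ by at most $1$, the words $x$ differ only in the last letter, and the targets of the common word $\xi$ are covered by all the nodes.

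Let $f_u(w)=\varphi_u(w)+1$ if $w\in\cov(u)$, and $f_u(w)=0$ otherwise. By the above, $f_u(w)$ changes by at most $1$ along an edge. Since $f_{\hat w}(w)=R$, we conclude that $\hat w\in B(u)$ implies $w\in\cov(u)$.

For a cloud node $u$, let $A=\{\hat w\mid w\in\sigma_u\}$. This set has $4qC$ nodes, since $\sigma_u$ is not in the dummy family. Every node, top nodes included, covers at most $C$ targets of $\sigma_u$. A node buying an edge to $u$ covers none of them, by Lemma \ref{lm:cloud}(b) and the last condition of (\ref{eq:link}). By Lemma \ref{lm:cert}, $u$ needs $4q$ edges. It buys at most four edges per zone, and is within the bound by Lemma \ref{lm:diam}. Top nodes have cost zero. \qed
\end{proof}

\begin{proof}[of Theorem \ref{th:lb}]
Since $|W_x|=k^{O(1)}$ and $R<2^k$, there are $k^{O(k)}$ labels with a given word $x$. For each of the $q^{k-1}$ prefixes $p$, there are at most $k+\Delta+2$ choices of $x_k$ up to renaming. A cloud has at most $128q$ nodes, and there are at most $4CLq$ top nodes. Hence the graph has at most $(k^{a_0}q)^k$ nodes, for an absolute constant $a_0$.

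Given $n$, put $q=\lfloor n^{1/k}/k^{a_0}\rfloor$. If $q<q_0$, the theorem is trivial for $a$ large enough, because the PoA is at least $1$. Otherwise add copies of a cloud until there are at least $n$ nodes. The nodes of a copy have the same data and buy the same outside edges as the originals, and no outside node buys an edge to them. The proofs above are unaffected. The surplus is less than $128q$, and we remove it by omitting some of the $512Cq$ top nodes of the dummy family.

Each target $b$ has a head with core $(R-2)e_b$, so at least $n/2$ players are cloud nodes. By Lemma \ref{lm:ne}, the PoA is at least $2q\ge n^{1/k}/k^{a_0}$. \qed
\end{proof}

Combining Theorem \ref{th:lb} with Theorem \ref{th:ub}, and with the $O(\sqrt n)$ bound of \cite{BGP} for $R=3$, we have:

\begin{corollary}
For every fixed $R\ge3$ the PoA of \textsc{MaxBD} is $n^{1/(\lfloor\log_2R\rfloor+1)+o(1)}$, and for $R=3$ it is $\Theta(\sqrt n)$.
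\end{corollary}

\subsection{Lower bound for $R=2$}
Here we gain a factor $\sqrt{\log n}$ by using logarithmically many projective planes. Erd\H{o}s and Lov\'asz \cite{EL75} showed that a sparse random set of lines is as hard to hit as the set of all the lines (see also \cite{Kahn}). We need a robust version of this fact for the standard composition of the lines with the majority family.

Let $n$ be large. By Bertrand's postulate there is a prime $q$ with $n/8\le100q^2\ln q\le n$. Put $\nu=q^2+q+1$, $g=\lfloor(\ln q)/10\rfloor$ and $r=g(q+1)$.

\begin{lemma}\label{lm:plane}
Let $Z$ be a set of $q+1-d$ points of $PG(2,q)$, $d\ge0$, that is not a line, and let $m$ be the number of lines missing $Z$. Then $m\ge\max\{dq,q/2\}$. The number of such sets with a given $m$ is $\exp(O(mq^{-1/2}\ln q))$.
\end{lemma}
\begin{proof}
At most $|Z|q+1$ lines meet $Z$, so $m\ge dq$. There are at most $(\nu+1)^{q+1}$ sets in all, which settles the case $m\ge q^{3/2}/4$.

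Let $m<q^{3/2}/4$, so that $z=|Z|\ge q-\sqrt q$. Let $\ell$ be a line containing the largest number $a$ of points of $Z$. Counting incidences and pairs of points, at most $z(q+1)-z(z-1)/a$ lines meet $Z$. Hence $m\ge z(z-1)/a-q$, which forces $a>\sqrt q$. Put $t=q+1-a\ge1$. Since $|Z\setminus\ell|\le t$, each of the $t$ points of $\ell\setminus Z$ lies on at least $q-t$ other lines missing $Z$. So $m\ge t(q-t)$. As $q-t>\sqrt q-1$, this gives first $t\le q/2$, and then $t\le2m/q$. Thus $m\ge q/2$, and $Z$ differs from a line in at most $4m/q$ points. There are at most $\nu(\nu+1)^{4m/q}$ such sets. \qed
\end{proof}

Let $Y$ be the union of $2g-1$ disjoint copies $P_1,\dots,P_{2g-1}$ of $PG(2,q)$. A \emph{bundle} is a union of $g$ lines from $g$ different planes. Bundles have $r$ points, and any two of them intersect. Put $M=n-|Y|\ge n/2$, and choose $M$ bundles independently and uniformly at random. We count them with multiplicity.

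\begin{lemma}\label{lm:bundles}
With probability $1-o(1)$, every $Z\subseteq Y$ with $|Z|\le r$ that is not a bundle misses at least $r-|Z|+2$ of the chosen bundles.
\end{lemma}
\begin{proof}
List the traces $Z_1,\dots,Z_{2g-1}$ of $Z$ on the planes by nondecreasing size, with lines last in case of ties. The last $g$ traces have at least $|Z_g|$ points each. So $|Z_g|=q+1-d$ with $d\ge0$, and
\begin{equation}\label{eq:def}
\sum_{i<g}|Z_i|+(r-|Z|)\le gd .
\end{equation}
The set $Z_g$ is not a line, since otherwise $Z$ would be a bundle. Let $m$ be the number of lines of its plane that miss it.

Put $\theta=d/(q+1)$ and $z_i=|Z_i|/(q+1)$. We claim that $\prod_{i<g}(1-z_i)\ge e^{-g}$. If $\theta\in\{0,1\}$, all these $z_i$ vanish. Otherwise $z_i\le1-\theta$ and $\sum_{i<g}z_i\le g\theta$, so by concavity
\[
\sum_{i<g}\ln(1-z_i)\ge\frac{\ln\theta}{1-\theta}\sum_{i<g}z_i\ge g\,\frac{\theta\ln\theta}{1-\theta}\ge-g .
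\]
For $i<g$, a random line misses $Z_i$ with probability at least $(1-z_i)(1-1/\nu)$. So a random bundle uses the first $g$ planes of our list and misses $Z$ with probability at least $(4e)^{-g}m/(2\nu)$. As $(4e)^g\le q^{0.24}$ and $M\ge q^2$, the expected number of such chosen bundles is at least $mq^{-1/4}$. By the Chernoff bound, there are fewer than $mq^{-1/4}/2$ of them with probability at most $\exp(-mq^{-1/4}/8)$.

This event depends only on the first $g$ planes of the list, on $Z_g$, and on $\bigcup_{i<g}Z_i$, which has at most $gd\le gm/q$ points. By Lemma \ref{lm:plane}, there are $\exp(O(mq^{-1/2}\ln q))$ such events for each $m\ge q/2$. Hence with probability $1-o(1)$ none occurs. Finally, $mq^{-1/4}/2\ge gm/q+2\ge r-|Z|+2$ by (\ref{eq:def}). \qed
\end{proof}

\begin{theorem}\label{th:two}
For $R=2$, the PoA of \textsc{MaxBD} is $\Theta(\sqrt{n\log n})$.
\end{theorem}
\begin{proof}
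By Theorem \ref{th:ub}, only the lower bound is needed. For a point $y$, let $y^\perp$ be its polar line in its own plane, with respect to the standard dot product. For each $i\in[g]$, choose a point of $P_i$ lying on its own polar line, and call this line $X_i$. The points of $X_1\cup\dots\cup X_g$ are \emph{hubs}, and the other points are \emph{ordinary}.

Two given points lie in a random bundle with probability at least $1/(4\nu)$, and $M\ge50q^2\ln q$. A random bundle contains two of the lines $X_i$ with probability at most $g^2/\nu^2=o(1/M)$. So we can fix $M$ bundles as in Lemma \ref{lm:bundles} such that any two points lie in one of them, and none of them contains two lines $X_i$.

The players are the points of $Y$ and one \emph{source} for each chosen bundle. Put $I_j=[g]\setminus\{j\}$ for $j\le g$, and $I_j=[g]\setminus\{j-g\}$ for $j>g$. Edges are bought as follows.
\begin{itemize}
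\item A source buys edges to the points of its bundle, and hubs buy nothing.
\item An ordinary point $y\in P_j$ buys edges to all the points of the lines $X_i$ with $i\in I_j$, and to the hub on $y^\perp$, if there is one.
\item Distinct ordinary points $y,y'$ with $y'\in y^\perp$ are joined by an edge. These edges form a graph of minimum degree at least $q-1$. By a balanced orientation, we give each of them one buyer so that every ordinary point has at least two incident edges bought by others.
\end{itemize}
The closed neighborhood in $Y$ of an ordinary point $y\in P_j$ consists of $y$ and the bundle $y^\perp\cup\bigcup_{i\in I_j}X_i$.

The diameter is $2$. Indeed, two points have a source as a common neighbor. A source is within distance $2$ of all the sources and ordinary points, because bundles intersect. A hub is adjacent to all the ordinary points of all but at most two planes, while every source has ordinary neighbors in at least $g-1\ge3$ planes.

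Now let a source or an ordinary point $u$ switch to a cheaper strategy, containing $s$ sources. Let $Z$ be its new closed neighborhood in $Y$. If $u$ is a source, or $u\in u^\perp$, then $|Z|+s\le r-1$. Otherwise $|Z|+s\le r$, and $Z$ contains $u$ and two points of $u^\perp$, which are three non-collinear points of one plane. In both cases $Z$ is not a bundle, so at least $s+2$ sources have bundles missing $Z$. One of them is neither $u$ nor in the new strategy of $u$, and its distance from $u$ exceeds $2$.

The profile is therefore a NE. Its social cost is at least $Mr\ge nr/2$, and $r=\Theta(q\log q)=\Theta(\sqrt{n\log n})$. \qed
\end{proof}

\section{Concluding remarks}\label{sct:end}
Up to a polylogarithmic factor, the PoA of \textsc{MaxBD} depends on $R$ only through the number $k$ of its binary digits. We have not determined this factor for $R\ge4$. The cases $R=2$ and $R=3$ show that it is not a function of $n$ and $k$ alone.

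For very large $R$ the remaining factor dominates. Theorem \ref{th:lb} shows that the PoA is unbounded for $R\le n^{\epsilon/\log\log n}$, with $\epsilon>0$ a suitable absolute constant, and by \cite{BGP} it is bounded for $R=n^{\Omega(1)}$. The exact threshold is open. It would also be interesting to know whether the average-distance game \textsc{SumBD} of \cite{BGP} has equilibria of comparable density.

\end{document}
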